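\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{propos}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\eu}{\mathrm e}
\newcommand{\Ropt}{R^{\mathrm{opt}}}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\title{Globally Optimal Random Multiaccess in\\ Energy Harvesting Wireless Sensor Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sensors that run on harvested energy and share a collision channel must ration both their batteries and their access to the medium. For a network of $U$ such sensors with packets of random utility, Michelusi and Zorzi constructed a symmetric Nash equilibrium (SNE) and proved that it is a \emph{local} maximum of the network utility among \emph{symmetric stationary} policies. This work shows that it is always the unique global maximum in that class, and then removes the restriction to the class. Under a standard tail condition on the utility, the SNE is \emph{exactly optimal among all decentralized policies} once the network is large enough or the harvesting rate is small enough. The competing policies may be asymmetric and time-varying, and may use memory and shared randomness. The threshold depends only on the utility distribution, and in particular not on the battery capacity. For exponential utilities and every $U\geq3$, the SNE is the unique optimum among all stationary policies, symmetric or not, and with batteries of capacity $N$ it attains at least a fraction $N/(N+1)$ of the unrestricted optimum. Examples show that the condition $U\geq 3$ is sharp and that neither hypothesis of the main result can be dropped. Without them, the worst-case efficiency of the SNE is exactly $(1-1/U)^{U-1}$.
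\end{abstract}

\section{Introduction}
Energy harvesting (EH) lets a wireless sensor work for years without maintenance, at the price of a random energy supply \cite{Ulukus}. An EH sensor (EHS) with a finite battery must weigh the value of its current packet against the future value of the energy needed to send it. When several EHSs report to a fusion center (FC) over one channel, each must also account for the collisions it causes, without seeing the state of the others.

A basic model of this situation is due to Michelusi and Zorzi \cite{MZ}. They require all EHSs to use one stationary policy, and treat the resulting non-convex problem as a game with a common payoff. Their main result is that this game has a unique symmetric Nash equilibrium (SNE), which is a local optimum of the symmetric stationary problem \cite[Theorems 2 and 3]{MZ}. They also give an efficient algorithm to compute it. Global optimality was left open, as noted in \cite{Ulukus}, and so was the cost of imposing symmetry and stationarity.

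In this paper, we address both questions. A short argument shows that the SNE is always the global optimum of the problem solved locally in \cite{MZ} (Theorem~\ref{thm:sym}). Our main result, Theorem~\ref{thm:main}, compares it with \emph{every} decentralized policy, including time division and any mixture of scheduling and random access. For utilities with a regular tail, none of these improves on the SNE if the network is large or the EH rate is small, whatever the battery capacity. The threshold in this result is not explicit. For the exponential utilities used in the experiments of \cite{MZ}, Theorem~\ref{thm:exp} gives explicit conclusions for every network of at least three EHSs.

The closest later work that we know of is \cite{Biason}. There, a related model in which the FC occasionally learns all battery levels is treated as a decentralized Markov decision process, and the best policies are found numerically to be non-stationary hybrids of orthogonal and random access. In \cite{Zlatanov}, optimal power allocations for EH networks are obtained in the limit of infinite batteries. In \cite{Qin}, threshold-based ALOHA is studied without batteries, and the contention factor $(1-1/U)^{U-1}$ appears there. In \cite{Emmons}, symmetric local optima of common-payoff games are shown to be Nash equilibria, which may however be unstable under joint asymmetric deviations. In team theory, symmetric policies are known to be optimal for convex exchangeable teams \cite{SY}, and approximately optimal for large mean-field teams \cite{SSY}. In contrast, our problem is not convex, and the optimality we prove is exact for a finite network with finite batteries. Our main tool is a bound on the fluctuations of a controlled battery that is uniform in its capacity. Its proof adapts the Feynman--Kac and Poisson equation method for reversible processes, see \cite{GGW}, together with a gradient estimate in the spirit of \cite{CJ}.

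Sec.~\ref{sec:model} and Sec.~\ref{sec:pol} describe the model and the policies. Sec.~\ref{sec:main} contains the optimality theorems, Sec.~\ref{sec:ex} the examples that delimit them, and Sec.~\ref{sec:concl} our conclusions. The longer proofs are in the Appendices.

\section{System Model}\label{sec:model}
We use the slotted model of \cite{MZ}, with $U\geq2$ EHSs.

\subsection{Data acquisition and channel model}
In slot $k$, EHS $u$ has a new packet. Its expected utility given the local observation, with fading losses included, is $X_{u,k}$; this is $\bar V(Y_{u,k})$ in \cite{MZ}. The EHS transmits the packet ($Q_{u,k}=1$) or drops it ($Q_{u,k}=0$). The FC collects
\[
\sum_u X_{u,k}Q_{u,k}\prod_{i\neq u}(1-Q_{i,k})
\]
and sends no feedback. The $X_{u,k}$ are i.i.d. copies of a variable $X>0$ with finite mean, whose distribution function is continuous and strictly increasing on $[0,\infty)$. Define $\theta(x)\geq0$ and $g(x)$ by
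\[
\Prb(X>\theta(x))=x,\qquad g(x)=\int_0^x\theta(y)\,\mathrm dy .
\]
The function $g$ is strictly concave. Every event $A$ satisfies $\E[X\mathbf 1_A]\leq g(\Prb(A))$, with equality for $A=\{X>\theta(x)\}$.

The following assumption is used only for Theorem~\ref{thm:main}.
\begin{ass}\label{ass}
For large $v$, $X$ has a positive and continuously differentiable density $f(v)$, and $s(v)\triangleq\Prb(X>v)/f(v)$ satisfies $s'(v)\to0$ as $v\to\infty$.
\end{ass}
This is the classical von Mises condition. It holds for the exponential, gamma, Weibull, half-normal and lognormal laws, and for the rate $\log_2(1+\gamma)$ when the SNR $\gamma$ has one of these laws.

\subsection{Battery dynamics and energy harvesting process}
Each battery holds $N\geq1$ energy quanta ($e_{\max}$ in \cite{MZ}), and a transmission uses one quantum. The energy level obeys
\begin{equation}\label{battery}
E_{u,k+1}=\min\{E_{u,k}-Q_{u,k}+B_{u,k},\,N\},
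\end{equation}
where $Q_{u,k}=0$ if $E_{u,k}=0$. The initial levels are fixed and arbitrary. The arrivals $B_{u,k}$ are i.i.d. Bernoulli with mean $\beta\in(0,1)$, independent of the utilities. In \cite{MZ}, $\beta$ depends on a slowly varying scenario, and each scenario is optimized separately. We also fix the scenario, and return to its variation in Remark~\ref{rem:scen}.

\section{Policy Definition and Optimization Problem}\label{sec:pol}
\subsection{Decentralized policies}
\begin{definition}
Let $\omega$ be a random seed, known to all EHSs and independent of utilities and arrivals. In a \emph{decentralized policy}, each $Q_{u,k}$ is a measurable function of $\omega$, $(X_{u,j})_{j\leq k}$ and $(B_{u,j})_{j<k}$, which may depend on $u$, $k$ and the initial levels. We denote by $\Ropt$ the supremum, over these policies, of the upper limit of the expected utility per slot.
\end{definition}

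All our bounds are uniform in $\omega$, so we condition on it throughout. The EHSs are then independent. Let $\pi_{u,k}$ be the law of $E_{u,k}$, and set
\begin{gather*}
x_{u,k}(e)=\Prb(Q_{u,k}=1\mid E_{u,k}=e),\qquad P_{u,k}=\E[Q_{u,k}],\\
G_{u,k}=\E[X_{u,k}Q_{u,k}],\qquad W_{u,k}=\prod_{i\neq u}(1-P_{i,k}).
\end{gather*}
The expected utility of slot $k$ is $R_k=\sum_uG_{u,k}W_{u,k}$. We drop the indices $u$ and $k$ when they are fixed. Since $X_{u,k}$ is independent of $E_{u,k}$,
\begin{equation}\label{jensen}
G\leq\sum_e\pi(e)g(x(e))\leq g(P).
\end{equation}

\begin{propos}\label{prop:load}
Every decentralized policy can be modified so that no $R_k$ decreases and $\sum_uP_{u,k}\leq1$ for all $k$.
\end{propos}
\begin{IEEEproof}
For each slot, choose a set $\mathcal A$ of EHSs that maximizes
\[
R(\mathcal A)=\sum_{u\in\mathcal A}G_u\prod_{i\in\mathcal A\setminus\{u\}}(1-P_i),
\]
taking $\mathcal A=\emptyset$ if the maximum is zero. Each EHS runs the original policy on a simulated battery, but stays silent in the slots in which it is not in $\mathcal A$. By \eqref{battery}, its real level is never below the simulated one, so this is feasible. For $u\in\mathcal A$,
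\[
G_u\prod_{i\in\mathcal A\setminus\{u\}}(1-P_i)=R(\mathcal A)-(1-P_u)R(\mathcal A\setminus\{u\})\geq P_uR(\mathcal A).
\]
Summing over $u\in\mathcal A$ gives $\sum_{u\in\mathcal A}P_u\leq1$.
\end{IEEEproof}

\subsection{Stationary policies and the SNE}
Under a stationary policy $\eta$, an EHS at level $e\geq1$ transmits if and only if $X>\theta(\eta(e))$. As in \cite{MZ}, the set $\mathcal U$ of admissible policies is defined by $\eta(0)=0$, $\eta(e)\in(0,1)$ for $0<e<N$, and $\eta(N)\in(0,1]$. The battery is then an irreducible birth--death chain with steady-state law $\pi_\eta$. Let
\[
G(\eta)=\sum_e\pi_\eta(e)g(\eta(e)),\qquad P(\eta)=\sum_e\pi_\eta(e)\eta(e).
\]
The stationary problem and its symmetric restriction are
\begin{gather}
\max_{\eta^{(1)},\dots,\eta^{(U)}\in\mathcal U}\ \sum_uG(\eta^{(u)})\prod_{i\neq u}\bigl(1-P(\eta^{(i)})\bigr),\label{stat}\\
\max_{\eta\in\mathcal U}\ UG(\eta)(1-P(\eta))^{U-1}.\label{sym}
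\end{gather}
The only result of \cite{MZ} that our proofs need is the existence of the SNE \cite[Theorem 2]{MZ}: there is $\eta^*\in\mathcal U$ such that
\begin{equation}\label{SNE}
\eta^*\in\arg\max_{\eta\in\mathcal U}\,[G(\eta)-\lambda P(\eta)],\qquad\lambda=(U-1)\frac{G(\eta^*)}{1-P(\eta^*)}.
\end{equation}
Table~\ref{tab} lists the notation attached to it.

\begin{table}[h]
\caption{Quantities associated with the SNE}\label{tab}
\centering
\begin{tabular}{|l|l|}\hline
$\eta_e=\eta^*(e)$, $\ \theta_e=\theta(\eta_e)$ & Transmission probability and threshold at level $e$\\\hline
$\mathbf M$, $\ \pi^*$ & Transition matrix and steady-state law of one battery\\\hline
$p=P(\eta^*)$, $\ G^*=G(\eta^*)$ & Transmission rate and collision-free utility\\\hline
$\bar v=G^*/p$, $\ Z=G^*-\lambda p$ & Utility per transmission and optimal value in \eqref{SNE}\\\hline
$w=(1-p)^{U-1}$, $\ R^*=UG^*w$ & Probability of no collision and network utility\\\hline
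\end{tabular}
\end{table}

Let $g_e(x)=g(\eta_e)+\theta_e(x-\eta_e)$ be the tangent to $g$ at $\eta_e$ for $e\geq1$, and let $g_0=0$. For any EHS and slot, under any decentralized policy, define the \emph{deviation loss}
\begin{equation}\label{loss}
D\triangleq\sum_e\pi(e)g_e(x(e))-G\ \geq\ \sum_e\pi(e)\bigl[g_e(x(e))-g(x(e))\bigr]\ \geq\ 0 .
\end{equation}

\begin{propos}\label{prop:sne}$ $\\
P1) We have $0<\eta_1<\dots<\eta_N<1$, $\ p\leq\min\{\beta,1/U\}$, $\ \theta_1\leq\bar v$, and $g(\eta_N)-\theta_N\eta_N=Z$.

\noindent P2) There is a function $h$ of the energy level such that, for every EHS under every decentralized policy,
\begin{equation}\label{tele}
G_k-\lambda P_k-Z+D_k=\E h(E_k)-\E h(E_{k+1}).
\end{equation}
\end{propos}
\begin{IEEEproof}
See Appendix~A. The monotonicity and the bound on $p$ are also in \cite{MZ}.
\end{IEEEproof}

\section{Optimization and Analysis of Decentralized Policies}\label{sec:main}
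We begin with what holds for all parameters. Below, ``$\const$'' denotes a finite quantity that may depend on $U,\beta,N$ and the law of $X$, but not on the horizon $K$, the policy or the initial levels.

\begin{thm}\label{thm:sym}
The SNE is the unique global optimum of \eqref{sym}. Moreover, $R^*\geq(1-1/U)^{U-1}\Ropt$.
\end{thm}
\begin{IEEEproof}
For $x\in[0,1]$, put $\tau=(x-p)/(1-p)$. By \eqref{SNE}, $Z+\lambda x=G^*(1+(U-1)\tau)$, which is positive by P1. Also $1-x=(1-p)(1-\tau)$. The arithmetic--geometric mean inequality gives
\begin{equation}\label{amgm}
U(Z+\lambda x)(1-x)^{U-1}=R^*(1+(U-1)\tau)(1-\tau)^{U-1}\leq R^*,
\end{equation}
with equality only at $x=p$. In steady state, \eqref{tele} reads $G(\eta)=Z+\lambda P(\eta)-D$, and $D>0$ unless $\eta=\eta^*$. This proves the first claim. By Props.~\ref{prop:load} and~\ref{prop:sne}, we may assume that
\[
\sum_{k<K}R_k\leq\sum_{k<K}\sum_uG_{u,k}\leq K(UZ+\lambda)+\const .
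\]
The second claim follows from \eqref{amgm} with $x=1/U$.
\end{IEEEproof}

Our main result replaces the factor $(1-1/U)^{U-1}$ by one.

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass}, there is $\varepsilon_0>0$, depending only on the law of $X$, with the following property. If
\[
\min\{\beta,1/U\}\leq\varepsilon_0,
\]
then $\Ropt=R^*$ for every battery capacity $N\geq1$. More precisely, every decentralized policy satisfies
\begin{equation}\label{finite}
\sum_{k<K}R_k\leq KR^*+\const\qquad\text{for all }K\geq1 .
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~B.
\end{IEEEproof}

Thus the algorithm of \cite{MZ}, which works on a single battery, solves the full decentralized control problem in this regime. The difficulty is that the EHSs can steer their batteries, so as to have good packets to send in the slots where the others are quiet. A large battery remembers such steering for a long time, so a bound through its mixing time would not be uniform in $N$. We show instead that the total fluctuation produced by steering is controlled by the total deviation loss, with no dependence on $N$. We then show that the network gains less from these fluctuations than it pays for them.

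\begin{remark}\label{rem:scen}
Let the EH rate be $\beta(S_k)\in(0,1)$ for a stationary finite Markov chain $S_k$, and put $\epsilon=\Prb(S_{k+1}\neq S_k)$. Suppose that Theorem~\ref{thm:main} applies in each scenario. Then using the SNE of the current scenario is within $O(\epsilon)$ of optimal, even against policies that know the whole scenario path. To see this, condition on that path and on the past at the start of each interval of constant scenario. By \eqref{finite}, no policy collects more than $R^*$ per slot in the interval, plus a constant. The SNE collects this amount minus a constant, since each battery converges geometrically. The expected number of intervals in $K$ slots is at most $1+K\epsilon$.
\end{remark}

We next turn to small networks. Let $F(x)=Ug(x)(1-x)^{U-1}$. Its maximizer $x^*\in(0,1/U)$ solves $g'(x)(1-x)=(U-1)g(x)$. In \cite{MZ}, the quantity $R^{(up)}=F(\min\{\beta,x^*\})$ is shown to bound the utility of symmetric stationary policies.

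\begin{thm}\label{thm:exp}
Let $X$ be exponential and $U\geq3$. For all $\beta$ and $N$:

\noindent (i) the profile in which all EHSs use $\eta^*$ is the unique global optimum of \eqref{stat};

\noindent (ii) $\displaystyle\frac{N}{N+1-\beta}\,R^{(up)}\leq R^*\leq\Ropt\leq R^{(up)}$.
\end{thm}
\begin{IEEEproof}
See Appendix~C.
\end{IEEEproof}

The gap of at most $3\%$ reported in \cite{MZ} for $N=10$ was measured against $R^{(up)}$. By (ii), for $U\geq3$ it also bounds the gap to the best decentralized policy.

\section{Examples}\label{sec:ex}
The SNE is not optimal among decentralized policies for all parameters. In the first two examples $X$ is exponential with unit mean, so that $g(x)=x(1-\ln x)\leq tx+\eu^{-t}$ for every $t$.

\subsection{Theorem~\ref{thm:exp} fails for two EHSs}
For $U=2$, we have $R^*\leq\max_x2(x+1/\eu)(1-x)=(1+1/\eu)^2/2<0.94$. If one EHS is silent and the other transmits whenever it has energy, the utility is $\beta$. This profile is a limit of admissible ones. Hence the SNE does not solve \eqref{stat} when $\beta\geq0.94$.

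\subsection{The smallness condition of Theorem~\ref{thm:main} is needed}
Let $U=3$, $N=1$ and $\beta=4/5$. Round-robin access yields $1-(1/5)^3=0.992$. For the SNE, the balance equation gives $\pi^*(0)=p/4$. Since $\eu^{-35/24}<7/30$,
\[
G^*\leq\tfrac{35}{24}p+\tfrac7{30}\left(1-\tfrac p4\right)=\tfrac75\left(p+\tfrac16\right),\qquad
R^*\leq\tfrac{21}5\cdot\tfrac4{27}\left(\tfrac76\right)^3<0.989 .
\]
So time division beats the SNE here, although no stationary profile does.

\subsection{A tail condition is needed}
For $U\geq3$, let $x_U$ be the value of $x^*$ for the unit exponential law. These points are distinct and tend to zero, and $Ug(x_U)\geq F(x_U)>1$ by \eqref{Fbig} below. Modify $g$ in small disjoint neighborhoods of the $x_U$. Keep it smooth on $(0,1)$ with $g''<0$, keep the values $g(x_U)$ and $g'(x_U)$, and make $g''(x_U)=-1$. The new $g'$ is the function $\theta$ of a law allowed in Sec.~\ref{sec:model}. The point $x_U$ still maximizes $F$, so $R^*\leq F(x_U)$.

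Let $\beta\geq1/U$, and let the EHSs use the probabilities $x_U+\epsilon,\,x_U-\epsilon,\,x_U,\dots,x_U$ at all nonzero levels. For small $\epsilon$ these are below $\beta$, so the probability of an empty battery vanishes as $N\to\infty$. The utility tends to
\[
F(x_U)+\epsilon^2(1-x_U)^{U-1}\left[g''(x_U)+\frac{Ug(x_U)}{(1-x_U)^2}\right]+o(\epsilon^2)>F(x_U).
\]
For this single law, the SNE is therefore suboptimal for \emph{every} $U\geq3$ and $\beta\geq1/U$, once $N$ is large.

\subsection{The factor in Theorem~\ref{thm:sym} is best possible}
If $\E|X-1|\leq\epsilon$, then $g(x)\leq x+\epsilon$ and $R^*\leq(1-1/U)^{U-1}+U\epsilon$. A single active EHS achieves at least $\beta(1-\epsilon)$. Now let $\epsilon\to0$ and $\beta\to1$.

\section{Conclusions}\label{sec:concl}
We have shown that the SNE of \cite{MZ} is always the best symmetric stationary policy. For regular utility tails, it is the best of all decentralized policies in large or weakly powered networks, for every battery capacity. For exponential utilities, it is the best stationary profile for all $\beta$ and $N$ if and only if $U\geq3$.

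Our proof yields an extremely small $\varepsilon_0$, which we have not tried to optimize. In particular, for exponential utilities we have not determined the least $U_0$ such that $\Ropt=R^*$ for all $U\geq U_0$, $\beta$ and $N$. Our results show that $4\leq U_0<\infty$.

\section*{Appendix A: Proof of Prop.~\ref{prop:sne}}
Let $h$ be the relative value function of $\eta^*$, that is, a solution of
\[
(\mathbf Mh)(e)-h(e)=Z-g(\eta_e)+\lambda\eta_e .
\]
For $1\leq e\leq N$, put $\Delta_e=h(e)-h(e-1)$ and $\vartheta_e=\lambda+\beta\Delta_{e+1}+(1-\beta)\Delta_e$, with $\Delta_{N+1}=0$. For the moment, define $g_e$ with slope $\vartheta_e$ in place of $\theta_e$. If an EHS at level $e\geq1$ transmits with probability $x$, the expected increment of $h$ is
\begin{equation}\label{incr}
\beta\Delta_{e+1}-x(\vartheta_e-\lambda)=Z+\lambda x-g_e(x).
\end{equation}
Indeed, the two sides have the same slope and agree at $x=\eta_e$. At level $0$ the increment is $\beta\Delta_1=Z$. Averaging over $e$ gives \eqref{tele}, once we know that $\vartheta_e=\theta_e$.

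Averaging under $\pi_\eta$ gives, for $\eta\in\mathcal U$,
\[
G(\eta)-\lambda P(\eta)-Z=-\sum_e\pi_\eta(e)\bigl[g_e(\eta(e))-g(\eta(e))\bigr].
\]
The left side is nonpositive by \eqref{SNE}. Changing $\eta^*$ at one level only shows that $g_e\geq g$ on $[0,1]$ for $e\geq1$. Therefore
\[
z_e\triangleq g_e(0)=\max_x\,[g(x)-\vartheta_ex]=z(\vartheta_e),\qquad z(v)\triangleq\E(X-v)^+ .
\]
With $z_0=0$, \eqref{incr} gives $\beta\Delta_{e+1}=Z-z_e$ for $0\leq e\leq N$. Hence $z_N=Z$ and
\[
\vartheta_e+z(\vartheta_e)=\lambda+\frac Z\beta-\frac{1-\beta}\beta z_{e-1}.
\]
The function $z$ is positive and strictly decreasing, and $v+z(v)$ is nondecreasing. So $z_e>z_{e-1}$ implies $\vartheta_{e+1}<\vartheta_e$, and hence $z_{e+1}>z_e$. By induction, $0=z_0<z_1<\dots<z_N=Z$.

It follows that $0<\Delta_e\leq Z/\beta$ and $0<\lambda<\vartheta_e\leq\lambda+Z/\beta$. Since $g'(1)=0$, we get $\eta_N<1$ and $\vartheta_e=g'(\eta_e)=\theta_e$. In particular, $\eta_e$ is strictly increasing. Conservation of energy gives $p\leq\beta$, so $\theta_1\leq\lambda+Z/p=\bar v$. Finally, $0<Z=G^*(1-Up)/(1-p)$ gives $p<1/U$.
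\hfill$\blacksquare$

\section*{Appendix B: Proof of Theorem~\ref{thm:main}}
\subsection*{1) A fluctuation inequality for one battery}
For $1\leq e\leq N$, the steady-state flow between levels $e-1$ and $e$ is
\[
m_e=\pi^*(e-1)\beta(1-\eta_{e-1})=\pi^*(e)(1-\beta)\eta_e=\sum_{j<e}\pi^*(j)(\beta-\eta_j).
\]
The last expression follows by summing $m_{j+1}-m_j=\pi^*(j)(\beta-\eta_j)$, with $m_0=0$. Define
\begin{equation}\label{de}
d_e=\frac1{m_e}\sum_{j<e}\pi^*(j)(p-\eta_j),\qquad\text{so that}\quad 0\leq d_e\leq\frac p\beta\leq1 .
\end{equation}
The lower bound holds because the sum is the covariance under $\pi^*$ of the nondecreasing functions $\eta_j$ and $\mathbf 1\{j\geq e\}$. The upper bound follows from $p-\eta_j\leq(p/\beta)(\beta-\eta_j)$.

Let $\chi_a(y)=\min\{y^2/a,|y|\}$. For one EHS under an arbitrary policy, put
\[
H_k=\sum_{e\geq1}\pi_k(e)\,\chi_{\eta_e}\bigl(x_k(e)-\eta_e\bigr).
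\]

\begin{propos}\label{prop:fluct}
Suppose that $\eta_N\leq1/8$. Let $r$ satisfy $\sum_e\pi^*(e)r(e)=0$ and $|r(e)-r(e-1)|\leq\eta_e-\eta_{e-1}$ for $1\leq e\leq N$, and let $v_k=\sum_e\pi_k(e)r(e)$. Then
\[
\sum_{k<K}\chi_p(v_k)\leq20\sum_{k<K}H_k+8\ln\frac1{\min_e\pi^*(e)} .
\]
\end{propos}
\begin{IEEEproof}
We work in $L^2(\pi^*)$, where $\mathbf M$ is self-adjoint, and we identify functions with multiplication operators. Given a function $\psi$, let
\[
\phi(j)=(1-\beta)\psi(j)+\beta\psi(\min\{j+1,N\}),\qquad n_e(x)=(1-x)\phi(e)+x\phi(e-1),
\]
with $\phi(-1)=\phi(0)$. Then $(\mathbf M\psi)(e)=n_e(\eta_e)$. Throughout, $|t|\leq1/8$.

\emph{Step 1: $\|\eu^{tr}\mathbf M\|\leq\eu^{4pt^2}$.}
The functions $\eta_j\pm r(j)$ are nondecreasing, so they have nonnegative covariance with $\mathbf 1\{j\geq e\}$. Hence $b_e\triangleq\sum_{j\geq e}\pi^*(j)r(j)$ satisfies $|b_e|\leq m_ed_e\leq m_ep/\beta$. With $\nabla_e=\psi(e)-\psi(e-1)$, summation by parts gives
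\begin{align*}
\langle\psi,(\mathbf M-1+2tr)\psi\rangle
&=\sum_{e\geq1}\Bigl[-m_e\nabla_e^2+2tb_e\bigl(\nabla_e^2+2\nabla_e\psi(e-1)\bigr)\Bigr]\\
&\leq\sum_{e\geq1}m_e\Bigl[-\tfrac12\nabla_e^2+4|t|\tfrac p\beta\,|\nabla_e\psi(e-1)|\Bigr]\\
&\leq8t^2\frac{p^2}{\beta^2}\sum_{e\geq1}m_e\psi(e-1)^2\ \leq\ 8pt^2\|\psi\|^2 .
\end{align*}
The last step uses $m_e\leq\beta\pi^*(e-1)$ and $p\leq\beta$. Thus $\mathbf M\preceq1+8pt^2-2tr\preceq\eu^{8pt^2-2tr}$. The two product formulas for $m_e$ also give
\[
\langle\psi,\mathbf M\psi\rangle=\sum_{j<N}\frac{m_{j+1}}{\beta(1-\beta)}\phi(j)^2+\pi^*(N)(1-\eta_N)\phi(N)^2\geq0 .
\]
So $0\preceq\mathbf M\preceq1$, and $\mathbf M^2\preceq\mathbf M$. Hence $\eu^{tr}\mathbf M^2\eu^{tr}\preceq\eu^{8pt^2}$, which is the claim.

\emph{Step 2: a gradient bound.}
Call $\psi>0$ \emph{regular} if its ratios at adjacent levels lie in $[1/2,2]$. We claim that $\eu^{tr}\mathbf M\psi$ is then regular. Clearly $\phi$ is regular. The ratio to be bounded is
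\[
\eu^{t(r(e)-r(e-1))}\cdot\frac{n_e(\eta_e)}{n_e(\eta_{e-1})}\cdot\frac{n_e(\eta_{e-1})}{n_{e-1}(\eta_{e-1})},
\]
and its last factor lies in $[1/2,2]$. Let $\alpha=\phi(e)/\phi(e-1)$.

If $\alpha\geq3/2$, then $(\ln n_e)'\leq-1/3$, so the product of the first two factors is at most one. If $\alpha<3/2$, then $n_e(\eta_e)\leq\frac32\phi(e-1)$ and $n_{e-1}(\eta_{e-1})\geq\frac78\phi(e-1)$, so the ratio is at most $\frac{12}7\eu^{1/64}<2$. This proves the upper bound.

If $\alpha\leq2/3$, then $(\ln n_e)'\geq1/3$, so the product of the first two factors is at least one. If $\alpha>2/3$, then $n_e(\eta_e)\geq\frac23\phi(e-1)$ and $n_{e-1}(\eta_{e-1})\leq\frac98\phi(e-1)$, so the ratio is at least $\frac{16}{27}\eu^{-1/64}>\frac12$. This proves the lower bound.

\emph{Step 3: the effect of a deviation.}
Let $\psi$ be regular and $y=\ln(\phi(e-1)/\phi(e))$, so that $|y|\leq\ln2$. The arrival $B_k$ is independent of $(E_k,Q_k)$. By Jensen's inequality, with $x=x_k(e)$,
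\[
\E[\ln\psi(E_{k+1})\mid E_k=e]-\ln(\mathbf M\psi)(e)\leq xy-\ln(1-\eta_e+\eta_e\eu^y).
\]
The right side vanishes for $e=0$. For $e\geq1$ and $|y|\leq\ln 2$, the second derivative of the last logarithm is
\[
\frac{\eta_e(1-\eta_e)\eu^y}{(1-\eta_e+\eta_e\eu^y)^2}\geq\frac7{16}\eta_e .
\]
So the right side is at most $(x-\eta_e)y-\eta_ey^2/5\leq\frac54\chi_{\eta_e}(x-\eta_e)$.

\emph{Step 4: conclusion.}
Let $t_k=\frac18\operatorname{sgn}(v_k)\min\{|v_k|/p,1\}$. Define $\psi_K=1$ and $\psi_k=\eu^{t_kr}\mathbf M\psi_{k+1}$. All $\psi_k$ are regular by Step~2, so Step~3 gives
\[
\E\ln\psi_k(E_k)\geq t_kv_k-\tfrac54H_k+\E\ln\psi_{k+1}(E_{k+1}).
\]
By Step~1, $\ln\psi_0(e)\leq4p\sum_kt_k^2+\frac12\ln(1/\pi^*(e))$. Therefore
\[
\sum_{k<K}(t_kv_k-4pt_k^2)\leq\frac54\sum_{k<K}H_k+\frac12\ln\frac1{\min_e\pi^*(e)} .
\]
Since $t_kv_k-4pt_k^2\geq\chi_p(v_k)/16$, the proposition follows.
\end{IEEEproof}

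\subsection*{2) The scales of the SNE}
By P1, it suffices to prove \eqref{finite} whenever $p$ is smaller than a constant depending only on the law of $X$. In the rest of this appendix, $o(\cdot)$ and $\sim$ refer to $p\to0$ (or $x\to0$) with this law fixed. They are \emph{uniform} in $U$, $\beta$, $N$, the policy and the slot. The letter $C$ and the symbol $O(\cdot)$ involve absolute constants only.

For small $x$, let $\sigma(x)=s(\theta(x))=-xg''(x)$ and $\rho(x)=\theta(x)/\sigma(x)$. Assumption~\ref{ass} gives $s(v)/v\to0$, so $\rho(x)\to\infty$. It also gives
\[
\frac{\mathrm d\ln\sigma}{\mathrm d\ln x}=-s'(\theta(x))\to0,\qquad
\frac{\mathrm d\ln\theta}{\mathrm d\ln x}=-\frac1{\rho(x)}\to0 .
\]
Hence $\rho(x)=x^{-o(1)}$. Also, for each $\epsilon>0$, we have $\sigma(y)/\sigma(x)\leq\max\{x/y,y/x\}^\epsilon$ for all small enough $x$ and $y$. Let $\mu(x)=g(x)/x$, a decreasing function. By dominated convergence, for fixed $c>1$,
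\begin{equation}\label{tail}
\mu(x)-\theta(x)=\frac1x\int_0^x\sigma(y)\,\mathrm dy\sim\sigma(x),\qquad
\theta(x/c)-\theta(x)\sim\sigma(x)\ln c .
\end{equation}
In particular, $\mu(x)\leq\theta(x/3)$ for small $x$.

From now on, write $\sigma=\sigma(p)$ and $\rho=\rho(p)$. By P1 and \eqref{jensen}, $\theta_1\leq\bar v\leq\mu(p)\leq\theta(p/3)$. Next, consider the increasing function $g(x)-x\theta(x)$. Its value at $\eta_N$ is $Z\leq g(p)\sim p\sigma\rho$. Its value at $p\rho^2=o(1)$ is $p\sigma\rho^{2+o(1)}$, by \eqref{tail}. Thus, for small $p$,
\[
p/3\leq\eta_1\leq\eta_N\leq p\rho^2\leq1/8 .
\]
The interval $J=[\theta(p\rho^2),\theta(p/9)]$ therefore contains all $\theta_e$, as well as $\mu(\eta_1)$, $\theta(p)$, $\mu(p)$ and $\bar v$. Let $\ell$ be its length, and define $\kappa$ as follows:
\[
\ell=\int_{p/9}^{p\rho^2}\frac{\sigma(y)}y\,\mathrm dy=\sigma\rho^{o(1)},\qquad
\kappa\triangleq\frac16\min_{p/6\leq y\leq2p\rho^2}\sigma(y)=\sigma\rho^{o(1)} .
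\]
It follows that $\theta_N\sim\bar v\sim\theta(p)=\sigma\rho\to\infty$, and that
\begin{equation}\label{scales}
\ell=o(\bar v),\qquad\ell^2/\bar v=o(\kappa),\qquad\bar v\,\eta_N=o(\kappa).
\end{equation}

\subsection*{3) Estimates for one EHS}
If $|x-\eta_e|\leq\eta_e/2$, then $-g''(x)\geq4\kappa/\eta_e$, so $g_e(x)-g(x)\geq2\kappa(x-\eta_e)^2/\eta_e$. By convexity, $g_e(x)-g(x)\geq\kappa|x-\eta_e|$ for all other $x$. Hence \eqref{loss} gives $D\geq\kappa H$.

Prop.~\ref{prop:fluct} applies to $r(e)=\eta_e-p$. It also applies to $\tilde r(e)=(g(\eta_e)-\bar v\eta_e)/\ell$, because the slope of $g$ between $\eta_{e-1}$ and $\eta_e$ lies in $J$. Let $v$ and $\tilde v$ be the means of $r$ and $\tilde r$ in a given slot, and put $I=H+\chi_p(v)+\chi_p(\tilde v)$. Then
\begin{equation}\label{budget}
\sum_{k<K}I_k\leq\frac{41}\kappa\sum_{k<K}D_k+\const .
\end{equation}

\begin{propos}\label{prop:node}
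For small $p$, for every EHS and slot there is $\xi\geq0$ such that
\begin{gather}
|P-p|\leq\xi\leq p+P,\qquad\xi^2\leq64(p+P)I,\label{xi}\\
-D-\ell\xi\leq G-\bar vP\leq\ell\xi .\label{Gdev}
\end{gather}
Moreover,
\begin{equation}\label{heavy}
D\geq\tfrac12\bar vP^{3/2}\qquad\text{if }P\geq10\eta_N .
\end{equation}
\end{propos}
\begin{IEEEproof}
Let $b=\sum_e\pi(e)|x(e)-\eta_e|$, $\ \xi_0=|v|+|\tilde v|+b$, and $\xi=\min\{\xi_0,p+P\}$. We have
\begin{align*}
P-p&=v+\sum_{e\geq1}\pi(e)(x(e)-\eta_e),\\
G+D-\bar vP&=\ell\tilde v+\sum_{e\geq1}\pi(e)(\theta_e-\bar v)(x(e)-\eta_e).
\end{align*}
This gives $|P-p|\leq\xi$, and \eqref{Gdev} with $\xi_0$ in place of $\xi$. Since $g_e(x)\geq\theta_Nx$ for $e\geq1$, and since $g$ is concave,
\begin{equation}\label{crude}
G+D\geq\theta_NP\geq(\bar v-\ell)P,\qquad
G\leq g(p)+\theta(p)(P-p)\leq\ell p+(\bar v+\ell)P .
\end{equation}
So \eqref{Gdev} also holds with $p+P$ in place of $\xi$, and hence with $\xi$.

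Next, $|y|\leq\sqrt{a\chi_a(y)}+\chi_a(y)$. Thus $|v|,|\tilde v|\leq\sqrt{pI}+I$, and by the Cauchy--Schwarz inequality
\[
b\leq\sqrt{(p+v)H}+H\leq\sqrt{pH}+\tfrac12|v|+\tfrac32H .
\]
Hence $\xi_0\leq4(\sqrt{pI}+I)$. If $I\leq p$, then $\xi^2\leq64pI$. Otherwise, $\xi^2\leq\xi_0(p+P)\leq8(p+P)I$. This proves \eqref{xi}.

By \eqref{tail}, $1-\mu(x)/\theta(x/10)\sim(\ln10-1)/\rho(x)$. So there is $x_0>0$, depending only on the law of $X$, such that $1-\mu(x)/\theta(x/10)\geq\sqrt x$ for $x\leq x_0$. By \eqref{crude} and \eqref{jensen}, $D\geq P(\theta_N-\mu(P))$. If $10\eta_N\leq P\leq x_0$, then $\theta_N\geq\theta(P/10)$, and so $D\geq\theta_NP^{3/2}$. If $P>x_0$, then $\mu(P)\leq\mu(x_0)=o(\bar v)$. Since $\theta_N\sim\bar v$, \eqref{heavy} follows in both cases.
\end{IEEEproof}

\subsection*{4) Estimates for the network in one slot}
By Prop.~\ref{prop:load}, we may assume that $T\triangleq\sum_uP_u\leq1$ in every slot. Fix a slot, and put
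\[
a_u=P_u-p,\quad A=\sum_ua_u,\quad\Sigma=\sum_ua_u^2,\quad\mathcal D=\sum_uD_u,\quad\mathcal I=\sum_uI_u .
\]
Since $R^*=Uw(Z+\lambda p)$, the utility of the slot is
\begin{equation}\label{split}
R=R^*+w\sum_u(G_u-\lambda P_u-Z)+\Gamma,\qquad\Gamma\triangleq\sum_uG_u(W_u-w)+w\lambda A .
\end{equation}
Note that $Up\leq1$, and so $w\geq1/\eu$. We claim that, for small $p$,
\begin{equation}\label{slot}
\Gamma\leq\left(w-\frac18\right)\mathcal D+\frac\kappa{328}\,\mathcal I .
\end{equation}
Let $\delta\in(0,1/4]$ be an absolute constant, to be chosen in Case 1.

\emph{Case 1: $P_u\leq\delta$ for all $u$.}
Let $q(\mathbf y)=\sum_uy_u\prod_{i\neq u}(1-y_i)$. We have $q(p\mathbf 1)=Upw$ and $\partial_uq(p\mathbf 1)=w(1-\lambda/\bar v)$. Hence
\begin{equation}\label{taylor}
\Gamma=\bar v\bigl[q(\mathbf P)-q(p\mathbf 1)-\nabla q(p\mathbf 1)\cdot\mathbf a\bigr]+\sum_u(G_u-\bar vP_u)(W_u-w).
\end{equation}
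For $\mathbf y$ on the segment from $p\mathbf 1$ to $\mathbf P$, let
\[
Y=\sum_i\frac{y_i}{1-y_i}\leq\frac43,\qquad\Pi=\prod_i(1-y_i)\geq\eu^{-Y}>\frac14 .
\]
Then $\partial_u^2q=0$ and, for $u\neq j$,
\[
\partial_u\partial_jq=\frac{\Pi}{(1-y_u)(1-y_j)}\Bigl(\sum_{i\neq u,j}\frac{y_i}{1-y_i}-2\Bigr)=-\Pi(2-Y)+O(y_u+y_j),
\]
where $1/6\leq\Pi(2-Y)\leq2$. Since $y_u\leq p+|a_u|$ and $\sum_j|a_j|\leq\min\{2,\sqrt{U\Sigma}\}$,
\[
\sum_{u,j}y_u|a_u||a_j|\leq pU\Sigma+2\Sigma\leq3\Sigma .
\]
By Taylor's theorem, the bracket in \eqref{taylor} is at most $-A^2/12+C\Sigma$.

For the second term, we have $W_u\geq1/4$ and, since $\Sigma\leq1$,
\[
|W_u-w|\leq\Bigl|\sum_{i\neq u}\ln\Bigl(1-\frac{a_i}{1-p}\Bigr)\Bigr|\leq C(|A|+\sqrt\Sigma).
\]
Considering the two signs of $W_u-w$ in turn, \eqref{Gdev} gives
\[
(G_u-\bar vP_u)(W_u-w)\leq\ell\xi_u|W_u-w|+(w-\tfrac14)D_u .
\]
By \eqref{xi} and the Cauchy--Schwarz inequality, $\sum_u\xi_u\leq8\sqrt{2\mathcal I}$. Altogether,
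\begin{align*}
\Gamma&\leq(w-\tfrac14)\mathcal D+\bar v\bigl(-\tfrac1{12}A^2+C\Sigma\bigr)+C\ell\sqrt{\mathcal I}\,(|A|+\sqrt\Sigma)\\
&\leq(w-\tfrac14)\mathcal D+C_1\bar v\Sigma+C_1\frac{\ell^2}{\bar v}\mathcal I,
\end{align*}
where the absolute constant $C_1$ does not depend on $\delta$.

It remains to bound $\bar v\Sigma$. Note that $p\leq\eta_N$. If $P_u<10\eta_N$, then \eqref{xi} gives $\bar va_u^2\leq C\bar v\eta_NI_u$. Otherwise, \eqref{heavy} gives $\bar va_u^2\leq\bar vP_u^2\leq2\sqrt\delta D_u$. Fix $\delta$ so that $2C_1\sqrt\delta\leq1/8$. By \eqref{scales}, $\Gamma\leq(w-\frac18)\mathcal D+o(\kappa)\mathcal I$, which gives \eqref{slot}.

\emph{Case 2: $P_u>\delta$ for some $u$.}
For small $p$ we have $10\eta_N\leq\delta$, so $\mathcal D\geq\frac12\bar v\delta^{3/2}$ by \eqref{heavy}. For every $i$, $W_i\leq\eu^{P_i-T}\leq\eu^{-T}+P_i$. Also $\sum_iG_iP_i\leq g(1)=o(\bar v)$. Hence
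\[
\Gamma\leq(\eu^{-T}-w)\sum_iG_i+w\lambda A+o(\bar v).
\]
Summing \eqref{Gdev} gives $-\mathcal D-2\ell\leq\sum_iG_i-\bar vT\leq2\ell$. With $T^*=Up$, we have $w=\eu^{-T^*}+O(p)$ and $\lambda/\bar v=T^*+O(p)$. Using $\eu^{-T}\geq1/\eu$ and $\ell=o(\bar v)$, we obtain
\[
\Gamma\leq\bar v\Bigl[T\eu^{-T}-T^*\eu^{-T^*}-(1-T^*)\eu^{-T^*}(T-T^*)\Bigr]+(w-1/\eu)\mathcal D+o(\bar v).
\]
The bracket is nonpositive, since $T\eu^{-T}$ is concave on $[0,1]$. The last term is $o(\mathcal D)$. This proves \eqref{slot}.

\subsection*{5) Summation over the slots}
Sum \eqref{split} over $k<K$, and apply \eqref{tele}, \eqref{slot} and \eqref{budget} in turn. Since $328=8\cdot41$,
\[
\sum_{k<K}(R_k-R^*)\leq\sum_{k<K}(\Gamma_k-w\mathcal D_k)+\const
\leq\sum_{k<K}\Bigl(\frac\kappa{328}\mathcal I_k-\frac18\mathcal D_k\Bigr)+\const\leq\const .
\]
This is \eqref{finite}. As the SNE achieves $R^*$, we conclude that $\Ropt=R^*$.
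\hfill$\blacksquare$

\section*{Appendix C: Proof of Theorem~\ref{thm:exp}}
By scaling, we may assume that $\E X=1$, so $g(x)=x(1-\ln x)$. We first solve a family of one-slot problems.

\begin{propos}\label{prop:static}
Let $U\geq3$, $\ a,c\geq0$, and $\tilde g(x)=g(x)+a(1-x)-cx$. Every maximizer on $[0,1]^U$ of
\[
\Psi(\mathbf P)=\sum_u\tilde g(P_u)\prod_{i\neq u}(1-P_i)
\]
has equal coordinates.
\end{propos}
\begin{IEEEproof}
At $x=2/(3U)$,
\begin{equation}\label{Fbig}
F(x)=\tfrac23\bigl(1+\ln\tfrac{3U}2\bigr)(1-x)^{U-1}>1 .
\end{equation}
Indeed, this value exceeds $245/243$ for $U=3$, $1.07$ for $U=4$, and $2\eu^{-2/3}$ for $U\geq5$. Moreover, $(1-x)^U\geq1/3$ and $Ux(1-x)^{U-1}\leq(1-1/U)^{U-1}\leq4/9$. Evaluating $\Psi$ at $x\mathbf 1$ gives
\begin{equation}\label{lower}
\max\Psi>1+\tfrac13Ua-\tfrac49c .
\end{equation}
Also $\max\Psi>0$, since $\tilde g$ is positive near zero.

Let $\mathbf P$ be a maximizer. If some $P_u=1$, then $\Psi\leq\max\{1-c,0\}$, which is too small. Since $\tilde g'(0^+)=\infty$, it follows that $\mathbf P$ is interior. Let $\gamma_u=\tilde g(P_u)/(1-P_u)$ and $S=\sum_u\gamma_u$. Then $\Psi=S\prod_u(1-P_u)$, so $S>0$. The first-order conditions are $\tilde g'(P_u)=S-\gamma_u$. Put $L=1/(S+1)$. Using $\tilde g(x)=x\tilde g'(x)+x+a$ and $\tilde g'(x)=-\ln x-a-c$, these conditions give
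\begin{equation}\label{foc}
\gamma_u=P_u/L+a,\qquad1-\ln P_u-c=(1-P_u)/L .
\end{equation}

Suppose that $t=P_1=\max_uP_u$ exceeds $y=\min_uP_u$. Put
\[
\nu=-\ln t,\qquad T'=\sum_{u\geq2}P_u,\qquad\varrho=\frac{1-t}{1+\nu}.
\]
We have $\varrho\leq1/3$, because $\nu+3\eu^{-\nu}\geq1+\ln3>2$. Summing the first identity in \eqref{foc} over $u$, and using the second for $u=1$, we get
\begin{equation}\label{ids}
L=\frac{1-t}{1+\nu-c}\geq\varrho,\qquad T'=L(\nu-c-Ua),\qquad S(1-t)=t+\nu-c .
\end{equation}

We next show that $\nu<3/4$. By \eqref{foc}, $L=(t-y)/\ln(t/y)$ is the logarithmic mean of $t$ and $y$. So $\varrho\leq L\leq(t+y)/2<t$. This gives $\eu^\nu<2+\nu$, and hence $\nu<2$. Since $U\geq3$, we have $2y\leq T'\leq L\nu$. Thus $L(2-\nu/2)\leq t$, and $L\geq\varrho$ yields
\[
(\eu^\nu-1)(2-\nu/2)-1-\nu\leq0 .
\]
The left side has derivative $(\eu^\nu(3-\nu)-1)/2>0$ on $[0,2]$, and it is positive at $3/4$ because $\eu^{3/4}>2.1$. So $\nu<3/4$.

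Consequently $\nu^2+7\nu\leq6$. Together with $z\coth z\leq1+z^2/3$, this gives
\[
\frac\nu{1-\eu^{-\nu}}\leq1+\frac\nu2+\frac{\nu^2}{12}\leq\frac{1+2\nu}{1+\nu},
\qquad\text{that is,}\qquad t+\nu\leq1+\varrho\nu .
\]
By \eqref{ids} and $T'>0$, we have $\varrho(\nu-c-Ua)\leq T'\leq\nu/(1+\nu)<1/2$. Therefore
\[
\Psi(\mathbf P)=(t+\nu-c)\prod_{u\geq2}(1-P_u)\leq\frac{1+T'+\frac13Ua-\frac23c}{1+T'}\leq1+\tfrac13Ua-\tfrac49c .
\]
This contradicts \eqref{lower}.
\end{IEEEproof}

\subsection*{1) Proof of (i)}
Let $\mathsf d(x,y)=x\ln(x/y)-x+y$. This function is convex and homogeneous of degree one, hence subadditive, and $g_e(x)-g(x)=\mathsf d(x,\eta_e)$.

Recall the numbers $d_e\in[0,1]$ of \eqref{de}, whose bounds required no smallness of $p$, and put $d_0=d_{N+1}=0$. Let $\tau_e=1-\beta d_{e+1}-(1-\beta)d_e\in[0,1]$. Taking differences in \eqref{de} gives $\beta(1-\eta_e)d_{e+1}-(1-\beta)\eta_ed_e=p-\eta_e$, that is,
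\[
p=\beta d_{e+1}+\tau_e\eta_e\qquad(0\leq e\leq N).
\]
For any $\eta\in\mathcal U$, detailed balance gives $\sum_e\pi_\eta(e)[\beta(1-\eta(e))d_{e+1}-(1-\beta)\eta(e)d_e]=0$, that is,
\[
P(\eta)=\sum_e\pi_\eta(e)\bigl[\beta d_{e+1}+\tau_e\eta(e)\bigr].
\]
By subadditivity, $\mathsf d(P(\eta),p)\leq\sum_{e\geq1}\pi_\eta(e)\tau_e\,\mathsf d(\eta(e),\eta_e)\leq D$. So \eqref{tele} in steady state yields
\[
G(\eta)\leq\tilde g(P(\eta)),\qquad\tilde g(x)\triangleq Z+\lambda x-\mathsf d(x,p).
\]
This $\tilde g$ has the form in Prop.~\ref{prop:static}, with $a=Z-p$ and $c=-\lambda-\ln p-a$. By P1, $Z=\eta_N\geq p$, so $a\geq0$. From $\tilde g(p)=G^*\leq g(p)$ we get $cp\geq a(1-p)$, so $c\geq0$.

By Prop.~\ref{prop:static} and \eqref{amgm}, the utility of any stationary profile is at most
\[
\max_xU\tilde g(x)(1-x)^{U-1}\leq\max_xU(Z+\lambda x)(1-x)^{U-1}=R^* .
\]
Equality requires $P(\eta^{(u)})=p$ and $G(\eta^{(u)})=Z+\lambda p$ for all $u$. Then every deviation loss vanishes, so $\eta^{(u)}=\eta^*$.

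\subsection*{2) Proof of (ii)}
Take $a=c=0$, so that $R_k\leq\Psi(\mathbf P_k)$ by \eqref{jensen}. We claim that
\begin{equation}\label{upper}
\Psi(\mathbf P)\leq F(\min\{T/U,x^*\}),\qquad T=\sum_uP_u .
\end{equation}
For $T\geq Ux^*$, this follows from Prop.~\ref{prop:static}. If the claim fails, then $\Psi(\mathbf P)-F(T/U)$ has a positive maximum on $\{T\leq Ux^*\}$, at a point with $0<T<Ux^*<1$. Its derivative in the direction $(P_u(1-P_u))_u$ must vanish there. Using $xg'(x)=g(x)-x$, this derivative equals
\[
(1-T)\Psi(\mathbf P)-T\prod_u(1-P_u)-\frac1UF'(T/U)\Bigl(T-\sum_uP_u^2\Bigr).
\]
At the symmetric point with the same $T$, this expression is zero, since $\Psi(x\mathbf 1)=F(x)$ for all $x$. At our maximizer it is strictly larger, because
\[
\Psi(\mathbf P)>F(T/U),\quad\prod_u(1-P_u)\leq(1-T/U)^U,\quad\sum_uP_u^2\geq T^2/U,\quad F'(T/U)\geq0 .
\]
This contradiction proves \eqref{upper}.

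On $(0,x^*]$ we have $g'(x)(1-x)\geq(U-1)g(x)$, and so
\[
F''(x)=U(1-x)^{U-3}\bigl[g''(x)(1-x)^2-2(U-1)g'(x)(1-x)+(U-1)(U-2)g(x)\bigr]\leq0 .
\]
The right side of \eqref{upper} is therefore concave and nondecreasing in $T$. Conservation of energy gives $\sum_{k<K}T_k\leq U(K\beta+N)$. Jensen's inequality now yields $\Ropt\leq R^{(up)}$.

Finally, consider the heuristic policy of \cite{MZ}, namely $\eta(e)=\min\{\beta,x^*\}$ for $e\geq1$. Detailed balance gives $\pi_\eta(e)\geq\pi_\eta(0)/(1-\beta)$ for $e\geq1$. Hence $1-\pi_\eta(0)\geq N/(N+1-\beta)$. By Theorem~\ref{thm:sym}, $R^*$ is at least the utility of this policy, which is at least $(1-\pi_\eta(0))R^{(up)}$.
\hfill$\blacksquare$

\end{document}
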